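\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cL{{\cal L}}
\def\cS{{\cal S}}
\def\cA{{\cal A}}
\begin{document}

\begin{center}
{\large\bf Cosmological free energy in AdS/CFT\\ to all orders in the derivative expansion}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf ABSTRACT}
\end{center}

The interior of a Schwarzschild--anti de Sitter black hole is a cosmology. In Einstein gravity with flat sections, its action is known to give twice the free energy $F$ of the dual CFT. We find the relation to all orders for an arbitrary purely gravitational effective action, and for sections of any constant curvature. In five dimensions the finite part of the cosmological action gives $F-aE/(3c)$, where $E$ is the energy and $a,c$ are the central charges. The factor two is therefore $1+a/c$. A boundary term which generalizes that of York removes the mismatch completely. For flat sections this holds on every time slice, with arbitrary scalar fields and without any expansion. For curved sections, minimally coupled scalar hair turns the equality into a sharp inequality.

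\newpage

The AdS/CFT correspondence \cite{AdS} gives the free energy $F$ of a strongly coupled CFT as the action of the region outside a black hole (BH). The region inside is a homogeneous cosmology. Does its action determine the same free energy? Nojiri and Odintsov \cite{NO} studied this question for the Schwarzschild--AdS (S-AdS) BH of 5d Einstein gravity. For flat sections the interior gives $\tilde F=2F$, which is $3/2$ times the free energy of free ${\cal N}=4$ super Yang-Mills (SYM) theory. For curved sections their $\tilde F$ is not proportional to $F$. They left higher derivative corrections open.

The interior action has since been studied as a measure of complexity \cite{CA}. Between two regular horizons it is understood in higher curvature gravity \cite{CHM,Jiang}. When the interior ends on a singularity it generally diverges \cite{GQK}, or it depends discontinuously on the couplings \cite{ACP}. In two-derivative gravity, interior wave functions have been continued to boundary partition functions \cite{Hartnoll}, and a first law has been found between the horizon and the singularity \cite{XL}. York's boundary term \cite{York} has been used to develop the thermodynamics and holography of Einstein gravity in static regions with a finite boundary \cite{CBC}.

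In this note we treat the cosmology that ends on the singularity, for a CFT in $d\geq3$ dimensions. Our main results are
\be
\label{main}
\tilde F=F-\frac{a}{c}\,\frac{E}{d-1}\ ,\qquad F_Y=F\ .
\ee
Here $\tilde F$ is the quantity of \cite{NO}, and $F_Y$ is the same quantity completed by a York-type boundary term. Power divergences at the singularity are dropped in both. The two equations hold to all orders in any purely gravitational derivative expansion, for flat, spherical and hyperbolic sections. We also determine what happens with light scalars and in Lovelock gravity at finite coupling. To our knowledge these results are new. The tools are the Noether charge method \cite{IW} and a scaling argument of the kind used for planar Smarr relations \cite{scaling}.

Consider the action $S=\int d^{d+1}x\sqrt{-g}\,\cL$ with
\be
\label{action}
\cL=\frac{1}{\kappa^2}\Big(R+d(d-1)+\sum_{i\geq1}\epsilon^i\cL_i\Big)\ .
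\ee
Each $\cL_i$ is a polynomial, contracted with the metric, in
\be
\hat R_{\mu\nu\rho\sigma}=R_{\mu\nu\rho\sigma}+g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho}
\ee
and its covariant derivatives. It is at least quadratic in $\hat R$. Any such effective action can be put in this form by expanding about its exact AdS vacuum, whose radius we set to one (see e.g.\ \cite{SS}). Indeed, the linear terms with derivatives are total divergences, which we discard. The remaining linear term defines $\kappa$, and the vacuum equation fixes the constant. For ${\cal N}=4$ $SU(N)$ SYM theory, $d=4$ and $1/\kappa^2=N^2/(8\pi^2)$ at large $N$.

The metrics of interest are
\be
\label{metric}
ds^2=-n^2f\,dt^2+\frac{dr^2}{f}+b^2\,\hat g_{ij}dx^idx^j\ ,
\ee
where $n,f,b$ depend on $r$. The compact $(d-1)$-dimensional metric $\hat g$ has constant sectional curvature $k$ and volume $V$, and we write $\nu=V/\kappa^2$. After taking variations we set $b=r$ and $n(\infty)=1$. The horizon $r_h$ is a simple zero of $f$, and the temperature is $T=nf'/4\pi$ at $r_h$. The CFT free energy is $F=E-T\cS$. Here $\cS$ is the Wald entropy, and $E$ is measured from the locally AdS solution with the same $k$.

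For $r<r_h$ the coordinate $r$ is a time and (\ref{metric}) is a cosmology. Its action per unit length in $t$, between the slice $r$ and the horizon, is
\be
\label{Ft}
\tilde F(r)=\int_r^{r_h}\ell\,dr\ ,\qquad \ell=V\,n\,b^{d-1}\cL\ .
\ee
The cosmological free energy of \cite{NO} is $\tilde F=\tilde F(0)$.

We first recall Einstein gravity. There $n=1$, $f=r^2+k-m/r^{d-2}$, and
\be
E=(d-1)\nu m\ ,\qquad F=\nu\big(kr_h^{d-2}-r_h^d\big)\ .
\ee
We take $m>0$, so that the cosmology extends to $r=0$. Since $\ell=-2d\,\nu r^{d-1}$,
\be
\label{Einstein}
\tilde F=-2\nu r_h^d=F-\nu m\ .
\ee
The Gibbons-Hawking term $(2/\kappa^2)\int\!\sqrt{\gamma}K$ on the slice tends to $d$ times $\nu m$ as $r\to0$ \cite{CA}. York's term, which fixes $K$ and the conformal class of the induced metric $\gamma$, is $1/d$ of the Gibbons-Hawking term. It therefore supplies exactly the amount missing in (\ref{Einstein}).

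To extend this observation we need two identities. They hold for {\it any} local covariant Lagrangian of the metric and of scalars $\phi(r)$. Let $q=(n,f,b,\phi)$. The variation of $\ell$ has a unique decomposition
\be
\label{var}
\delta\ell=\sum_q{\cal E}_q\,\delta q+\theta(\delta q)'\ ,
\ee
with $\theta$ local and linear in $\delta q$ and its derivatives. By uniqueness, $\theta$ is the flux of the covariant symplectic potential $\Theta$ through the slice, per unit $t$. Let $\theta_t$ and $\theta_x$ be the values of $\theta$ for the variations $\delta n=n$ and $\delta b=b$ respectively.

The scalar $\cL$ is unchanged by a constant rescaling of $n$. It is also unchanged by $b\to\lambda b$, $k\to\lambda^2k$. Applying (\ref{var}) to these two rescalings gives, on shell,
\be
\label{ward}
\theta_t'=\ell\ ,\qquad \theta_x'=(d-1)\ell-2k\,\partial_k\ell\ ,
\ee
where $\partial_k$ acts at fixed $q$ and $V$. At the horizon,
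\be
\label{hor}
\theta_t(r_h)=-T\cS\ ,\qquad\theta_x(r_h)=0\ .
\ee

For the second equation in (\ref{hor}), note that $\delta g=2b^2\hat g$ is smooth on the Kruskal extension. The vector $\Theta^\mu$ is then smooth as well. Since $dr=0$ on the bifurcation surface, $\Theta^r$ vanishes at $r_h$.

For the first equation, use ingoing coordinates,
\be
\label{EF}
ds^2=-n^2f\,dv^2+2n\,dv\,dr+b^2\hat g_{ij}dx^idx^j\ .
\ee
The variation $\delta n=n$ is now the Lie derivative along $\zeta=v\partial_v$. On shell the Noether current is exact \cite{IW}: $\Theta(\pounds_\zeta q)-\zeta\cdot{\bf L}=dQ_\zeta$, where ${\bf L}$ is the Lagrangian form. The term $\zeta\cdot{\bf L}$ vanishes on a slice of constant $r$, since $\zeta$ is tangent to it. Integrating over a section gives
\be
-\theta_t=\partial_v\!\int Q_\zeta=\int Q_{[\partial_v,\zeta]}=\int Q_{\partial_v}\ .
\ee
On the horizon the last integral is $T\cS$. The orientation does not depend on the theory, and it can be read off from Einstein gravity, where
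\be
\label{thE}
\theta_t=-\nu r^{d-1}(nf'+2fn')\ ,\qquad\theta_x=-2(d-1)\nu r^{d-2}nf\ .
\ee

We now define the completed cosmological free energy,
\be
\label{FY}
F_Y(r)=\tilde F(r)+\frac1d\big(\theta_t+\theta_x\big)\ .
\ee
The added term has no adjustable coefficient. The variation $\delta n=n/d$, $\delta b=b/d$ changes $\ln\sqrt\gamma$ by one, and it preserves both $K^i{}_j$ and the conformal class of the slice. So the added term is the momentum conjugate to $\ln\sqrt\gamma$, and (\ref{FY}) is the Legendre transform of the action with respect to the spatial volume. By (\ref{thE}) it is York's term in Einstein gravity. Equations (\ref{ward}) and (\ref{hor}) give the two identities we need:
\be
\label{master}
\tilde F(r)=-T\cS-\theta_t(r)\ ,\qquad
F_Y(r)=-\frac{T\cS}{d}+\frac{2k}{d}\int_r^{r_h}\partial_k\ell\,dr\ .
\ee

The flat case follows at once. Assign weight $1$ to $r$ and $b$, weight $2$ to $f$ and $k$, and weight $0$ to $n$ and $\phi$. Rescaling by these weights can be absorbed in $t$ and $\hat g$, so $\cL$ has weight $0$. If $k=0$ and the CFT has no dimensionful source, the rescaling maps thermal solutions to thermal solutions. Hence $\cS\propto T^{d-1}$ and $E\propto T^d$, and the first law gives $F=-T\cS/d$. Comparing with (\ref{master}),
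\be
\label{flat}
F_Y(r)=F\qquad\hbox{on every slice, for }k=0\ .
\ee
No expansion and no regularization have been used, and the slice can be kept far from the singularity.

For curved sections, and for $\tilde F$ itself, we need the form of the solution of (\ref{action}) at every order. Give $m$ weight $d$ and put
\be
u=\frac{m}{r^d}\ ,\qquad w=\frac{k}{r^2}\ ,\qquad f=r^2+k-\frac{\mu(r)}{r^{d-2}}\ .
\ee
Let $\cA$ be the ring of formal power series in $\epsilon$ whose coefficients are polynomials in $u$ and $w$. We claim that
\be
\label{poly}
\mu/r^d\in u+\epsilon u^2\cA\ ,\qquad n\in1+\epsilon u^2\cA\ .
\ee
In particular, no logarithms appear at any order.

To prove this, observe that the inverse of the metric (\ref{EF}) contains no negative power of $f$. Thus $\ell$, $\theta$ and the field equations are polynomials in $k$, $f$, $n^{\pm1}$, $b^{\pm1}$ and derivatives of $f,n,b$. On a metric of the form (\ref{poly}), such an expression of weight $j$ lies in $r^j\cA$. The Einstein part of $\ell$ is $(d-1)\nu\,n\mu'$ up to a total derivative. The equations for $n$ and $f$ are therefore
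\be
\label{eom}
\mu'=\epsilon\,r^{d-1}X\ ,\qquad n'=\epsilon\,r^{-1}Y\ ,
\ee
where $X$ and $Y$ have weight $0$ and come from varying the $\cL_i$. The equation for $b$ follows from the Bianchi identity.

Next we show that $X,Y\in u^2\cA$ on any metric of the form (\ref{poly}). Such a metric is S-AdS up to $O(m^2)$. Hence $\hat R=C+O(m^2)$, where the Weyl tensor $C=O(m)$ of S-AdS is traceless and divergence free. Every term in the variation of $\cL_i$ contains at least one $\hat R$. So the variation vanishes at order $m^0$, and at order $m$ it is a sum of rank two contractions of $\nabla\cdots\nabla C$.

In each such contraction some index of $C$ is contracted. If it is contracted with another index of $C$, the term vanishes. If it is contracted with a derivative, commute that derivative inwards until it acts on $C$ and gives zero. At order $m$ the commutators involve only the constant AdS curvature, so they produce terms of the same type with two derivatives fewer. By induction on the number of derivatives, all terms vanish. Thus $X,Y\in u^2\cA$.

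Now suppose (\ref{poly}) holds below order $\epsilon^i$. At order $\epsilon^i$ the sources in (\ref{eom}) are finite sums of monomials $u^jw^l$ with $j\geq2$, and
\be
\int r^{d-1}u^jw^l\,dr=\frac{r^du^jw^l}{d-jd-2l}\ ,\qquad
\int\frac{u^jw^l}{r}\,dr=-\frac{u^jw^l}{jd+2l}\ .
\ee
The denominators never vanish. The integration constants are fixed by $\mu(\infty)=m$ and $n(\infty)=1$. This proves (\ref{poly}).

It follows that $\theta_t,\theta_x\in r^d\cA$. So $\tilde F(r)$ and $F_Y(r)$ are Laurent polynomials in $r$ at each order. We define $\tilde F$ and $F_Y$ as their finite parts at the singularity, that is, as the coefficients of $r^0$. The only monomials of $r^d\cA$ that do not depend on $r$ are $r^du=m$ and, for even $d$, $r^dw^{d/2}$. The latter does not occur in $\theta_t$ or $\theta_x$. Indeed, at $m=0$ we have $\hat R=0$, so (\ref{thE}) is exact:
\be
\label{m0}
\theta_t|_{m=0}=-2\nu r^d\ ,\qquad\theta_x|_{m=0}=-2(d-1)\nu r^d(1+w)\ .
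\ee
The constant term of $\theta_t$ is therefore $-\eta\,\nu m$, where $\eta$ is a series in $\epsilon$ that depends on neither $k$ nor $m$.

The same number $\eta$ fixes the energy. The energy which obeys the first law is given by $\delta E=\int(\delta Q_{\partial_t}-\partial_t\cdot\Theta)$ \cite{IW}. In our notation,
\be
\partial_mE=\theta(\partial_mq)-\partial_m\theta_t\ .
\ee
By (\ref{var}) and (\ref{ward}) the right side is independent of $r$, so it equals its constant term. The first term has weight $0$ and lies in $\cA$. Its constant term can thus be computed at $m=0$, where only the Einstein action contributes, giving $-\nu(r^{d-1}\partial_mf)'=\nu$. Hence
\be
\label{E}
E=(1+\eta)\,\nu m\equiv(d-1)\,\sigma\nu m\ ,
\ee
with the same $\sigma$ for every $k$. The first identity in (\ref{master}) now gives
\be
\label{Fs}
\tilde F=-T\cS+\eta\,\nu m=F-\nu m=F-\frac{E}{(d-1)\sigma}\ .
\ee

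Since $\sigma$ does not depend on $k$ or $m$, we can evaluate it at $k=-1$ and small $m$. By (\ref{poly}),
\be
r_h=1+\frac m2+O(m^2)\ ,\qquad4\pi T=2+(d-1)m+O(m^2)\ .
\ee
At $m=0$, equations (\ref{hor}), (\ref{m0}) and (\ref{E}) then give $\cS=4\pi\nu$ and $\partial E/\partial T=4\pi\nu\sigma$. So $\sigma$ is the ratio of heat capacity to entropy for the CFT on unit hyperbolic space at $T=1/2\pi$. For a 4d CFT this entropy is $2aV/\pi$ \cite{Casini} and this heat capacity is $2cV/\pi$ \cite{Perlmutter}. Thus $\sigma=c/a$. In other dimensions the same references give $\sigma=c/a$, with $a$ the sphere entanglement coefficient and $c$ the coefficient $C_T$, normalized to agree in Einstein gravity.

This proves the first equation in (\ref{main}). For flat sections $E=-(d-1)F$, and it becomes
\be
\label{factor}
\tilde F_{k=0}=\Big(1+\frac ac\Big)F\ .
\ee
The entropy $-\partial\tilde F/\partial T$ is then $(1+a/c)\cS$. In \cite{NO} the doubled entropy was attributed to the presence of two horizons. That counting works only when $a=c$.

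We turn to $F_Y$. From (\ref{FY}) and (\ref{master}),
\be
F_Y(r)+T\cS=\frac{\theta_x-(d-1)\theta_t}{d}=\nu r^dB(u,w)\ ,
\ee
with a single $B\in\cA$ for all $k$ and $m$. For $k=0$ the left side equals $E$, by (\ref{flat}). Hence $B(u,0)=(d-1)\sigma u$, and so $B=(d-1)\sigma u+wP$ with $P\in\cA$. Using (\ref{E}) again, now for arbitrary $k$, we obtain on every slice
\be
\label{slice}
F_Y(r)=F+\nu k\,r^{d-2}P(u,w)\ .
\ee
By (\ref{m0}), $P(0,w)=-2(d-1)/d$, and the corresponding term vanishes at $r=0$. Every other term of $P$ contains $u$ and contributes a strictly negative power of $r$. The finite part of (\ref{slice}) is therefore $F$. This proves the second equation in (\ref{main}). In particular, for spherical sections $F_Y$ changes sign exactly at the corrected Hawking-Page temperature, whereas the quantity (\ref{Einstein}) is always negative.

The finite part is a prescription, and we have taken it in the areal radius. It is stable under $r\to r(1+\epsilon u^2\cA)$, because this changes $\tilde F(r)$ and $F_Y(r)$ by elements of $r^du^2\cA$. The argument given for $X$ and $Y$ shows that covariant redefinitions of the metric which vanish on AdS act in this way. The identities (\ref{flat}) and (\ref{slice}) need no prescription.

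Let us apply the results to ${\cal N}=4$ SYM theory, where $a=c$. The first string correction is $\cL_1=W$, a quartic invariant of the Weyl tensor, with $\epsilon=\zeta(3)\lambda^{-3/2}/8$ and 't~Hooft coupling $\lambda=1/\alpha'^2$. The planar solution \cite{GKT} reads, with $z=r_h^4/r^4$,
\be
n=1-120\epsilon z^3\ ,\qquad f=r^2\big[1-z-15\epsilon(5z-24z^3+19z^4)\big]\ .
\ee
It has $W=180z^4$ and $\pi T=r_h(1+15\epsilon)$. The trace of the field equations gives $\kappa^2\cL=-8+2\epsilon W$. We can therefore integrate over the cosmology directly. To first order in $\epsilon$,
\begin{align}
\tilde F&=\nu\ {\rm f.p.}\!\int_0^{r_h}r^3\big(-8+960\epsilon z^3+360\epsilon z^4\big)dr=-2\nu r_h^4(1+75\epsilon)\nonumber\\
&=-\frac{\pi^2N^2VT^4}{4}\Big(1+\frac{15}{8}\zeta(3)\lambda^{-3/2}\Big)\ .
\end{align}
This is twice the corrected free energy of \cite{GKT}, as (\ref{factor}) requires.

At higher orders one must include the light scalars that are singlets of $SO(6)$. These are the dilaton and the axion, of dimension $\Delta=4$, and the volume of $S^5$, of dimension $\Delta=8$ \cite{KRN}. Equation (\ref{flat}) already allows for them. So for flat sections $F_Y$ is the SYM free energy at every order of the local five-dimensional effective action.

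Equation (\ref{factor}) also survives, under one hypothesis. Let $k=0$, and add canonically normalized scalars of dimensions $\Delta=jd$, with $j$ a positive integer, which vanish at $\epsilon=0$. We use the Einstein frame, in which every new term contains two scalars, or one scalar and at least two factors of $\hat R$. The hypothesis is that {\it the source-free solution has no logarithms at large $r$}. A logarithm would make a thermal one-point function behave as $T^\Delta\ln T$, which is not expected for protected operators. At order $\alpha'^3$ there is none \cite{GKT,PT}.

We extend the induction by showing that each scalar lies in $\epsilon u\cA$. At a given order it obeys $D\phi=J$, where $J$ is a polynomial in $u$ without constant term. The operator $D=\Box-\Delta(\Delta-d)$ on planar S-AdS acts as
\be
Du^i=d^2\big[(i-j)(i+j-1)u^i-i^2u^{i+1}\big]\ .
\ee
Using $i\geq j$, we remove the powers of $J$ above $u^j$, starting from the highest. Using $1\leq i<j$, we remove those below $u^j$, starting from the lowest. What remains is a multiple of $u^j$. If it were nonzero it would produce $u^j\ln u$, so it vanishes. Thus there is a polynomial solution. It is the only regular source-free one, because the homogeneous solution regular at $u=1$ is a polynomial in $1/u$.

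The new terms then contribute only multiples of $u^2$ to $X$, $Y$ and $\theta_t$, and they do not contribute to $\theta(\partial_mq)$ at $m=0$. So (\ref{poly}), (\ref{E}) and (\ref{Fs}) hold with the same $\sigma$. On the hyperbolic BH the scalars are sourced only at order $m^2$, so $\sigma=c/a$ as before. Under the hypothesis, $\tilde F=2F$ for ${\cal N}=4$ SYM theory to all orders in $\alpha'$.

We add two remarks on the range of the equality $F_Y=F$ for curved sections. The first concerns finite couplings. In Lovelock gravity of order $p$, in units of the bare cosmological radius, the BH has $n=1$ and $f=k+r^2x(r)$, where \cite{CHM}
\be
h(x)\equiv\sum_{i=0}^p\alpha_ix^i=\frac{\omega}{r^d}\ ,\qquad E=(d-1)\nu_0\,\omega\ .
\ee
Here $\alpha_0=1$, $\alpha_1=-1$ and $\nu_0=V/16\pi G_N$. For $n=1$, $b=r$ and arbitrary $f$, the Lagrangian is
\be
\ell=\nu_0\big(r^{d+1}H(x)\big)''\ ,\qquad H=\sum_{i=0}^p\frac{(d-1)\alpha_i}{d+1-2i}\,x^i\ .
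\ee
Put $\chi=-H_x$ and $s=r^{d-1}\chi$. Then $\partial_k\ell=\nu_0s''$ and, by \cite{CHM}, $\theta_t=-\nu_0f's$. From $2x\chi_x=(d-1)(\chi+h_x)$ we get
\be
s'=r^{d-3}f'\chi_x-(d-1)r^{d-2}h_x\ .
\ee
At the horizon $k=-r^2x$. Using also $f'=2rx+r^2x'$ and $r^{d+1}h_xx'=-\omega d$, we find there
\be
\frac{2k}{d}\,\nu_0s'=(d-1)\nu_0\Big(\omega-\frac{f's}{d}\Big)=E-\frac{d-1}{d}\,T\cS\ .
\ee
So (\ref{master}) becomes the exact formula
\be
F_Y(r)=F-\frac{2k}{d}\,\nu_0\,s'(r)\ .
\ee

On a branch which reaches $r=0$ we have $\alpha_px^p\sim\omega/r^d$, and hence $s'=O(r^{d/p-2})$. {\it For $2p<d$ the ordinary limit $F_Y(0)$ exists and equals $F$, for every $k$ and at finite couplings.} The bulk term alone tends to $F-E/(d+1-2p)$, however small $\alpha_p\neq0$ may be. Thus the first equation in (\ref{main}) belongs to the derivative expansion, while the second survives its resummation. The condition $2p<d$ is sharp. For 5d Gauss-Bonnet gravity, $\chi=1-6\alpha_2x$ and
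\be
F_Y(0)=F-3\nu_0k\sqrt{\alpha_2\omega}\ ,
\ee
where the extra term is not analytic in the coupling.

Gauss-Bonnet gravity also tests (\ref{main}) with $a\neq c$, for all $k$. Expanding in $\alpha_2$ gives $x=x_\infty-m/r^4+\cdots$, where $h(x_\infty)=0$ and $m=\omega/(1-2\alpha_2x_\infty)$. The constant term of $f's$ is then $2m$. Therefore
\be
F-\tilde F=E-2\nu_0m=\frac{1-6\alpha_2x_\infty}{1-2\alpha_2x_\infty}\,\frac E3\ ,
\ee
and the first fraction is the known value of $a/c$ in this theory \cite{GB}.

The second remark concerns scalar hair, which occurs for example on hyperbolic BHs \cite{BMM}. Take
\be
\kappa^2\cL=R-\tfrac12G_{AB}(\phi)\,\partial\phi^A\!\cdot\partial\phi^B-U(\phi)\ ,
\ee
with $G_{AB}$ positive definite and $U$ any potential with a unit AdS vacuum. Let the scalars approach that vacuum as $r^{-\Delta}$, with $\Delta>d/2$. The metric equations are
\be
\label{hair}
\frac{n'}{n}=\frac{r\,G_{AB}\phi^{A\prime}\phi^{B\prime}}{2(d-1)}\ ,\qquad
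\mu'=\frac{r^{d-1}}{d-1}\Big(\frac f2G_{AB}\phi^{A\prime}\phi^{B\prime}+U+d(d-1)\Big)\ .
\ee
The first shows that $0<n\leq1$. At infinity $r\mu'$, $r^{d+1}n'$ and $r^d(1-n)$ tend to zero, and $E=(d-1)\nu\mu(\infty)$. Equation (\ref{thE}) still holds and gives
\be
F_Y(r)=-T\cS+(d-1)\nu\Big[n\mu-\frac{n(r\mu'+2kr^{d-2})-2r^{d-1}fn'}{d}\Big]\ .
\ee
This expression is smooth across the horizon, and $F_Y(r)+\frac{2(d-1)}{d}\nu kr^{d-2}$ tends to $F$ at infinity. We now integrate inwards, using (\ref{master}) with $\partial_k\ell=(d-1)(d-2)\nu\,nr^{d-3}$. For a cosmology that reaches $r=0$, the limit $F_Y(0)$ exists and
\be
\label{sum}
F-F_Y(0)=\frac{2(d-1)(d-2)}{d}\,\nu k\int_0^\infty(1-n)\,r^{d-3}\,dr\ .
\ee
No Kasner behaviour at the singularity has been assumed. {\it Thus $F_Y\leq F$ for spherical sections and $F_Y\geq F$ for hyperbolic ones.} By (\ref{hair}), equality holds in either case exactly when the scalars are constant, that is, for S-AdS. Hair enters quadratically, and in type IIB theory it first appears at order $\alpha'^3$. For SYM theory on curved sections we therefore claim (\ref{main}) only up to errors of order $\alpha'^6$.

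To summarize, the factor two found in \cite{NO} is the value at $a=c$ of the all-orders factor $1+a/c$. The mismatch comes entirely from a boundary term. With that term included, the action of the cosmology equals the CFT free energy in three settings: for flat sections in any covariant theory of the metric and scalars, for any sections at every order of pure gravity, and for any sections in Lovelock gravity with $2p<d$. Equation (\ref{sum}) gives the exact deviation caused by minimally coupled hair. These statements concern local effective actions and free energies. They do not include nonlocal bulk loop effects, and they do not establish a duality for other observables of the cosmology.

\end{document}
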